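\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[The bilateral Bailey lattice in higher dimension]{A Short Proof of the Bilateral Bailey Lattice\\ in Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{33D15; 05A30; 11P84}

\begin{document}

\begin{abstract}
The general bilateral Bailey lattice of Dousse, Jouhet and Konan has $N$ free parameters and sends a pair relative to $a$ to a pair relative to $aq^{-N}$. We give a short and self-contained proof of it. By linearity, the parameters may be assumed to form a geometric progression. The double sums which define the lattice then become products, and the remaining identity follows from a summation by parts. We also show that no additional convergence condition is needed when $a\neq0$.
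\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

Many identities of the Rogers--Ramanujan type are proved by repeatedly transforming a pair of sequences, a method which goes back to Bailey~\cite{Ba} and Andrews~\cite{An}. Let $0<|q|<1$. Following~\cite{GR}, for $k\in\Z$ we write
\[
(a)_\infty:=\prod_{i\geq0}(1-aq^i),\qquad (a)_k:=\frac{(a)_\infty}{(aq^k)_\infty},\qquad (a,b)_k:=(a)_k(b)_k,
\]
so that $1/(q)_k=0$ when $k<0$. Two sequences $(\alpha_n,\beta_n)$ indexed by $\Z$ form a \emph{bilateral Bailey pair} relative to $a$ if
\begin{equation}\label{eq:pair}
\beta_n=\sum_{k\leq n}\frac{\alpha_k}{(q)_{n-k}(aq)_{n+k}}\qquad\forall n\in\Z.
\end{equation}
Ordinary Bailey pairs are those for which $\alpha_n$ vanishes for negative $n$. Berkovich, McCoy and Schilling~\cite{BMS} gave the bilateral form of the basic transformation of the theory.

\begin{Theorem}[bilateral Bailey lemma]\label{thm:BMS}
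Let $(\alpha_n,\beta_n)$ be a bilateral Bailey pair relative to $a$. Provided that the series involved converge absolutely, another one is given by
\[
\alpha'_n=\frac{(\rho,\sigma)_n(aq/\rho\sigma)^n}{(aq/\rho,aq/\sigma)_n}\alpha_n,\qquad
\beta'_n=\sum_{j\leq n}\frac{(\rho,\sigma)_j(aq/\rho\sigma)_{n-j}(aq/\rho\sigma)^j}{(q)_{n-j}(aq/\rho,aq/\sigma)_n}\beta_j.
\]
\end{Theorem}

Transformations which also change $a$ are called Bailey lattices. Agarwal, Andrews and Bressoud~\cite{AAB} introduced one from $a$ to $a/q$ in order to reach all the Andrews--Gordon identities. Warnaar~\cite{W} then went from $a$ to $aq^{-N}$, and Lovejoy~\cite{Lo} from $a$ to $aq^N$ with $N$ free parameters.

Our subject is the general theorem of Dousse, Jouhet and Konan~\cite[Theorem~1.16]{DJK}. Together with Theorem~\ref{thm:BMS}, it implies all the bilateral lattices of their paper. To state it, let $e_M$ denote the $M$-th elementary symmetric polynomial, and for $N\geq0$ let
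\[
\qb{N}{j}:=\frac{(q)_N}{(q)_j(q)_{N-j}},
\]
which is zero unless $0\leq j\leq N$.

\begin{Theorem}[Dousse--Jouhet--Konan, bilateral Bailey lattice in higher dimension]\label{thm:main}
For $N\geq1$, $0\leq j\leq N$ and $n\in\Z$, set
\begin{equation}\label{eq:f}
\begin{split}
f_{N,j,n}(b_1,\dots,b_N):={}&\sum_{M=0}^N\sum_{u=0}^j a^uq^{(M-j+u)(n-j+u)+u(n-N)}\qb{M}{j-u}\qb{N-M}{u}\\
&\times(-1)^Me_M(b_1,\dots,b_N).
\end{split}
\end{equation}
For every bilateral Bailey pair $(\alpha_n,\beta_n)$ relative to $a$, the sequences
\begin{equation}\label{eq:alpha}
\alpha^{(N)}_n=\frac{(1-aq^{2n-N})(aq^{1-N})_N}{(1-b_1)\cdots(1-b_N)}\sum_{j=0}^N(-1)^j\frac{q^{jn-j(j+1)/2}f_{N,j,n}(b_1,\dots,b_N)}{(aq^{2n-N-j})_{N+1}}\alpha_{n-j}
\end{equation}
and
\[
\beta^{(N)}_n=\beta_n\prod_{i=1}^N\frac{1-b_iq^n}{1-b_i}
\]
form a bilateral Bailey pair relative to $aq^{-N}$.
\end{Theorem}

As in~\cite{DJK}, it is understood that the expressions are defined and that the series involved converge absolutely. We will see in Remark~\ref{rk:conv} that the second condition is automatic for $a\neq0$.

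The case $N=1$ has a proof of a few lines~\cite[Lemmas~1.9, 1.10 and~1.12]{DJK}. It extends lemmas of McLaughlin~\cite{M}, and has recently been applied in~\cite{JSX,LS}. For general $N$, the only proof we know of is the original one~\cite[Section~3.2]{DJK}. It iterates the case $N=1$, which requires a recurrence for the double sums~\eqref{eq:f}. That recurrence is obtained by comparing two families of coefficients, and rests on two six-term identities between products of $q$-binomial coefficients, whose verification is left to the reader.

Our proof needs neither the case $N=1$, nor that recurrence, nor the two identities. Once the factor $(1-b_1)\cdots(1-b_N)$ is cleared, Theorem~\ref{thm:main} is linear in $e_0,\dots,e_N$. These polynomials remain linearly independent when the $b_i$ are restricted to geometric progressions of ratio $q$, so this special case is equivalent to the whole theorem. And in this case, the double sum is a product.

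\begin{Lemma}[key lemma]\label{lem:key}
For $0\leq j\leq N$ and $n\in\Z$, we have
\[
f_{N,j,n}\bigl(b,bq,\dots,bq^{N-1}\bigr)=\qb{N}{j}(bq^n)_{N-j}\prod_{i=0}^{j-1}\bigl(aq^{n-N}-bq^i\bigr).
\]
\end{Lemma}

We prove it at once, since it only uses the finite $q$-binomial theorem~\cite[formula~(II.4)]{GR}, in the form
\begin{equation}\label{eq:qbin}
\prod_{i=0}^{r-1}(y-zq^i)=\sum_{s=0}^r\qb{r}{s}q^{\binom s2}(-z)^sy^{r-s}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By~\eqref{eq:qbin},
\begin{equation}\label{eq:eM}
e_M\bigl(b,bq,\dots,bq^{N-1}\bigr)=\qb{N}{M}q^{\binom M2}b^M.
\end{equation}
Insert this in~\eqref{eq:f}, and put $u=j-s$ and $M=s+t$. The terms which contribute have $0\leq s\leq j$ and $0\leq t\leq N-j$. As
\[
\qb{N}{s+t}\qb{s+t}{s}\qb{N-s-t}{j-s}=\frac{(q)_N}{(q)_s(q)_{j-s}(q)_t(q)_{N-j-t}}=\qb{N}{j}\qb{N-j}{t}\qb{j}{s}
\]
and $\binom{s+t}{2}+t(n-s)=\binom s2+\binom t2+nt$, the double sum splits into
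\[
\qb{N}{j}\left(\sum_{t=0}^{N-j}\qb{N-j}{t}q^{\binom t2}(-bq^n)^t\right)\left(\sum_{s=0}^{j}\qb{j}{s}q^{\binom s2}(-b)^s\bigl(aq^{n-N}\bigr)^{j-s}\right).
\]
Both factors are evaluated by~\eqref{eq:qbin}.
\end{proof}

After this, only a single finite sum is left. It is the classical terminating ${}_6\phi_5$ sum, and we include its short evaluation so that~\eqref{eq:qbin} and the $q$-Pascal rules are the only results quoted in the proof of Theorem~\ref{thm:main}.

The closest earlier argument is Warnaar's proof of~\cite[Theorem~3.2]{W}, which covers the unilateral case with $b_1=\dots=b_N=0$. He substitutes into the definition of a Bailey pair, exchanges the sums and applies a limit of the ${}_6\phi_5$ summation, and we follow the same plan. Linearity is used for $N=1$ in~\cite[Remark~1.14]{DJK}. The fact that a symmetric multiaffine polynomial is determined by its values on geometric progressions underlies the $q$-blossoms of Simeonov, Zafiris and Goldman~\cite{SZG}. Our contribution is Lemma~\ref{lem:key}, together with the observation that it reduces the $N$-parameter theorem to Warnaar's plan.

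Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}. In Section~\ref{sec:special}, we write down the lattice attached to a geometric progression and recover from it the other bilateral lattices of~\cite{DJK}. Two questions are raised in Section~\ref{sec:conclusion}.

\section{A new proof of the Bailey lattice in higher dimension}\label{sec:proof}

\subsection{A terminating summation}

Let $b$, $c$, $x$ be indeterminates. For $0\leq j\leq N$, define
\begin{align*}
W_{N,j}(c)&:=(-1)^jq^{\binom j2}\qb{N}{j}\frac{1-cq^{2j}}{(cq^j)_{N+1}},\\
T_{N,j}(b,c)&:=\prod_{i=0}^{j-1}(x-q^i)(b-cq^{i+1})\prod_{i=j}^{N-1}(1-bq^i)(1-cxq^{i+1}).
\end{align*}
The next lemma is~\cite[formula~(II.21)]{GR} with $(a,b,c)$ replaced by $(c,1/x,cq/b)$. For the reading of such sums as polynomial expansions, see Rosengren~\cite{R}, and for the method of proving them by summation by parts, see Chu~\cite{C}.

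\begin{Lemma}[terminating ${}_6\phi_5$ summation]\label{lem:sum}
For all $N\geq0$,
\[
\sum_{j=0}^NW_{N,j}(c)\,T_{N,j}(b,c)=(bx)_N.
\]
\end{Lemma}

\begin{proof}
Denote the sum by $S_N(b,c)$. Then $S_0(b,c)=1$. For $N\geq1$, set
\[
U_j:=\frac{(-1)^jq^{\binom{j+1}2}}{(cq^{j+1})_N}\qb{N-1}{j},
\]
so that $U_{-1}=U_N=0$. We have $W_{N,j}(c)=U_j-U_{j-1}$. Indeed, this amounts to
\[
(1-cq^{2j})\qb{N}{j}=q^j(1-cq^j)\qb{N-1}{j}+(1-cq^{N+j})\qb{N-1}{j-1},
\]
in which the coefficients of $c^0$ and $c^1$ are the two $q$-Pascal rules.

For $0\leq j<N$, the products $T_{N,j}$ and $T_{N,j+1}$ differ only in their factors of index $i=j$, and
\[
(1-bq^j)(1-cxq^{j+1})-(x-q^j)(b-cq^{j+1})=(1-bx)(1-cq^{2j+1}).
\]
The product of their other factors is $q^{-j}T_{N-1,j}(bq,cq)$. Since $q^{-j}(1-cq^{2j+1})U_j=W_{N-1,j}(cq)$, summation by parts gives
\[
S_N(b,c)=\sum_{j=0}^{N-1}U_j\bigl(T_{N,j}(b,c)-T_{N,j+1}(b,c)\bigr)=(1-bx)S_{N-1}(bq,cq),
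\]
and the lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $n\in\Z$. By~\eqref{eq:pair}, we have to show that
\begin{equation}\label{eq:goal}
(1-b_1)\cdots(1-b_N)\sum_{m\leq n}\frac{\alpha^{(N)}_m}{(q)_{n-m}(aq^{1-N})_{n+m}}=\beta_n\prod_{i=1}^N(1-b_iq^n).
\end{equation}
Insert~\eqref{eq:alpha} on the left. For a given $k\leq n$, the terms containing $\alpha_k$ are those with $m=k+j$, for which $jm-j(j+1)/2=jk+\binom j2$. With $x=q^{n-k}$ and $c=aq^{2k-N}$, we have
\[
\frac{(-1)^jq^{\binom j2}}{(q)_{n-k-j}}=\frac{\prod_{i=0}^{j-1}(x-q^i)}{(q)_{n-k}}
\qquad\text{and}\qquad
\frac{(aq^{1-N})_N}{(aq^{1-N})_{n+k+j}}=\frac{\prod_{i=j}^{N-1}(1-cxq^{i+1})}{(aq)_{n+k}}.
\]
The first expression vanishes when $k+j>n$, so $j$ may run from $0$ to $N$. Hence the left-hand side of~\eqref{eq:goal} equals
\begin{equation}\label{eq:double}
\sum_{k\leq n}\frac{\alpha_k}{(q)_{n-k}(aq)_{n+k}}R_k,
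\end{equation}
where
\[
R_k:=\sum_{j=0}^N\frac{1-cq^{2j}}{(cq^j)_{N+1}}\,q^{jk}f_{N,j,k+j}(b_1,\dots,b_N)\prod_{i=0}^{j-1}(x-q^i)\prod_{i=j}^{N-1}(1-cxq^{i+1}).
\]
By~\eqref{eq:pair} again, it is enough to prove that for each $k$,
\begin{equation}\label{eq:R}
R_k=\prod_{i=1}^N(1-b_iq^n).
\end{equation}

The difference between the two sides of~\eqref{eq:R} has the form $\sum_{M=0}^N\lambda_Me_M(b_1,\dots,b_N)$, where the $\lambda_M$ do not depend on the $b_i$. If $b_i=bq^{i-1-k}$ for $1\leq i\leq N$, then by~\eqref{eq:eM} each $e_M$ becomes a non-zero multiple of $b^M$. So if~\eqref{eq:R} holds for these values and all $b$, every $\lambda_M$ is zero, and~\eqref{eq:R} holds in general.

For these values, the right-hand side of~\eqref{eq:R} is $(bx)_N$, while Lemma~\ref{lem:key} gives
\begin{align*}
q^{jk}f_{N,j,k+j}(b_1,\dots,b_N)&=\qb{N}{j}(bq^j)_{N-j}\prod_{i=0}^{j-1}(cq^j-bq^i)\\
&=(-1)^jq^{\binom j2}\qb{N}{j}\prod_{i=0}^{j-1}(b-cq^{i+1})\prod_{i=j}^{N-1}(1-bq^i).
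\end{align*}
In the second line, we wrote $cq^j-bq^i=-q^i(b-cq^{j-i})$ and reversed the order of the factors. Therefore $R_k=\sum_{j=0}^NW_{N,j}(c)\,T_{N,j}(b,c)$, which is $(bx)_N$ by Lemma~\ref{lem:sum}. \qed

\begin{Remark}\label{rk:conv}
The only infinite series rearranged above is the double series over $k$ and $j$ in~\eqref{eq:double}. If $a\neq0$, its absolute convergence follows from~\eqref{eq:pair} alone. Indeed, let $t_{n,k}$ be the summand of~\eqref{eq:pair}. Then
\[
t_{n-1,k}=(1-q^{n-k})(1-aq^{n+k})\,t_{n,k},
\]
and the factor on the right is asymptotic to $-aq^{n+k}$ as $k\to-\infty$. For each $s\geq0$, the terms $t_{n-s,k}$ of the convergent series $\beta_{n-s}$ are bounded, so $t_{n,k}=O\bigl(|q|^{s|k|}\bigr)$. Each of the $N+1$ terms of $R_k$ is a rational function of $q^k$, hence is $O\bigl(|q|^{-d|k|}\bigr)$ for some $d$. It remains to take $s>d$.
\end{Remark}

\begin{Remark}
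The proof identifies the coefficients of each $\alpha_k$ in~\eqref{eq:goal} as rational functions of $a$. It therefore covers any special value of $a$ at which the coefficients of the non-zero $\alpha_k$ are defined. This matters for ordinary Bailey pairs, where $a$ is often a power of $q$.
\end{Remark}

\section{Special cases}\label{sec:special}

We keep the convention on convergence made after Theorem~\ref{thm:main}. By Lemma~\ref{lem:key}, the case $b_i=bq^{i-1}$ of~\eqref{eq:goal} reads as follows.

\begin{Corollary}[one-parameter $N$-Bailey lattice]\label{cor:geom}
Let $(\alpha_n,\beta_n)$ be a bilateral Bailey pair relative to $a$. For every $b$, the sequences
\[
\alpha'_n=(1-aq^{2n-N})(aq^{1-N})_N\sum_{j=0}^N(-1)^j\qb{N}{j}\frac{q^{jn-j(j+1)/2}(bq^n)_{N-j}}{(aq^{2n-N-j})_{N+1}}\,\alpha_{n-j}\prod_{i=0}^{j-1}\bigl(aq^{n-N}-bq^i\bigr)
\]
and $\beta'_n=(bq^n)_N\,\beta_n$ form a bilateral Bailey pair relative to $aq^{-N}$.
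\end{Corollary}

Both sequences are polynomials of degree at most $N$ in $b$, so the coefficients of any power of $b$ again form a bilateral Bailey pair. Those of $b^0$ and $b^N$ give, up to a constant, the two $N$-Bailey lattices of~\cite[Theorems~3.1 and~3.4]{DJK}. As explained there, composing them with Theorem~\ref{thm:BMS} in either order yields the bilateral versions of Warnaar's lattices and their companions.

In particular, take $N=1$ in Corollary~\ref{cor:geom} and then apply Theorem~\ref{thm:BMS} with $a/q$ in place of $a$.

\begin{Corollary}[Dousse--Jouhet--Konan, bilateral Bailey lattices]\label{cor:N1}
Let $(\alpha_n,\beta_n)$ be a bilateral Bailey pair relative to $a$. Provided that the series involved converge absolutely, the sequences
\begin{align*}
\alpha'_n&=\frac{(\rho,\sigma)_n(a/\rho\sigma)^n}{(a/\rho,a/\sigma)_n}(1-a)\left(\frac{(1-bq^n)\alpha_n}{1-aq^{2n}}-\frac{q^{n-1}(aq^{n-1}-b)\alpha_{n-1}}{1-aq^{2n-2}}\right),\\
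\beta'_n&=\sum_{j\leq n}\frac{(\rho,\sigma)_j(a/\rho\sigma)_{n-j}(a/\rho\sigma)^j}{(q)_{n-j}(a/\rho,a/\sigma)_n}(1-bq^j)\beta_j
\end{align*}
form a bilateral Bailey pair relative to $a/q$.
\end{Corollary}

For $b=0$, this is the bilateral extension~\cite[Theorem~1.8]{DJK} of the lattice of Agarwal, Andrews and Bressoud. The coefficient of $-b$ gives~\cite[Theorem~1.11]{DJK}.

\section{Conclusion and open problems}\label{sec:conclusion}

The $N$ parameters of Theorem~\ref{thm:main} carry no more information than the single parameter of Corollary~\ref{cor:geom}, and the latter expresses the terminating ${}_6\phi_5$ summation in terms of Bailey pairs. This suggests two questions.
\begin{itemize}
\item Lemma~\ref{lem:sum} is a limit of Jackson's ${}_8\phi_7$ summation, which is also a polynomial expansion~\cite{R}. Does the same argument lead to a useful $N$-parameter lattice for well-poised Bailey pairs?
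\item Can multiple ${}_6\phi_5$ summations on root systems be used in the same way to construct multi-parameter lattices of types $A_n$ and $C_n$?
\end{itemize}

\end{document}
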